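# A short proof of the Conca–Varbaro theorem on square-free Gröbner degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca and Varbaro proved that passing to a square-free initial ideal preserves the Hilbert functions of local cohomology. We give a short proof, over any field, by a direct computation in the Čech complex. Lift a monomial cocycle to the Gröbner family without changing its formula. Each component of its coboundary is zero or a unit. Being divisible by the deformation parameter, it is therefore divisible by every power of that parameter, and this forces the connecting homomorphism to vanish.

## 1. Introduction

Let $K$ be a field, let $S=K[x_1,\dots,x_n]$ be standard graded, and let $\mathfrak m=(x_1,\dots,x_n)$. For a finitely generated graded $S$-module $M$, put $h^{ij}(M)=\dim_K H^i_{\mathfrak m}(M)_j$.

**Theorem** (Conca–Varbaro [CV, Theorem 1.3]). *Let $I\subseteq S$ be a homogeneous ideal whose initial ideal $J=\operatorname{in}_<(I)$ is square-free for some term order $<$. Then*
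$$h^{ij}(S/I)=h^{ij}(S/J)\qquad\text{for all } i,j.$$

The numbers $h^{ij}$ determine the depth, the regularity and the extremal Betti numbers (see [Ch]). These invariants therefore agree for $S/I$ and $S/J$, as Herzog had conjectured.

### Previous proofs

Let $A$ be the Gröbner family, with parameter $t$ and special fibre $A/tA=S/J$. The proofs known to me all have two main steps.

1. **Lifting to thickenings.** Stanley–Reisner rings are *cohomologically full* in the sense of Dao, De Stefani and Ma [DDM]. Hence $H^i_{\mathfrak m}(A/t^qA)\to H^i_{\mathfrak m}(A/tA)$ is surjective for all $i$ and $q$.
2. **A flatness criterion.** These surjectivities imply that the local cohomology modules of $A$, or the corresponding Ext modules, are flat over the base.

The arXiv version of [CV] obtains the first step from the theory of $F$-pure and Du Bois singularities. It obtains the second from work of Kollár and Kovács [KK] on relative dualizing complexes.

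The simplest later route proves the first step with the Frobenius-like maps $x_k\mapsto x_k^q$, following Lyubeznik [Ly], and the second with Varbaro's *fiber-full modules* [Va]. An exposition is in [DMN, Section 6]. Cid-Ruiz [Ci] gave another proof through a general freeness criterion, and Yu [Yu] refined the method.

### What is new

We replace both steps by one observation, Lemma 4, whose proof is a few lines long. The argument uses no thickenings, no Frobenius or power maps, no Ext modules, no duality and no local flatness criterion. It is the same in every characteristic.

The other ingredients are textbook facts: the Gröbner family, Serre's finiteness theorem, and the easy vanishing part of Hochster's formula. We reprove them in Section 2 so that the whole argument is visible. The final count over a discrete valuation ring is also standard.

Section 3 proves the Theorem. Section 4, which is not needed for that proof, recovers the extensions noted in [CV] and gives an inequality for arbitrary initial ideals.

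## 2. Three standard facts

Let $I\subseteq S$ be homogeneous, and put $J=\operatorname{in}_<(I)$ and $B=S/J$. We assume that $J$ is square-free only where we say so. Put
$$R=K[t]_{(t)},\qquad L=K(t),\qquad P=R[x_1,\dots,x_n],\qquad \deg t=0 .$$
For $F\subseteq\{1,\dots,n\}$ let $x_F=\prod_{k\in F}x_k$. The local cohomology $H^i_{\mathfrak m}(M)$ of a module over $S$ or $P$ is the cohomology of the Čech complex
$$C^i(M)=\bigoplus_{|F|=i}M_{x_F},\qquad (dz)_G=\sum_{k\in G}\pm\, z_{G\setminus\{k\}} .$$
Every cohomology class is killed by a power of each $x_k$.

From Gröbner basis theory we use two facts.

- The rings $S/I$ and $S/J$ have the same Hilbert function [Ei, Theorem 15.3].
- Given finitely many inequalities $x^u>x^v$ in the term order, there is a $w\in\mathbb Z^n$ with $w\cdot u>w\cdot v$ for all of them [HH, Lemma 3.1.1].

**Lemma 1** (the Gröbner family). *There is a graded quotient ring $A$ of $P$ on which $t$ is a non-zero-divisor, such that $A/tA=B$ and $A\otimes_RL\cong (S/I)\otimes_KL$. The last isomorphism rescales the variables by powers of $t$.*

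*Proof.* Take a finite Gröbner basis of $I$. Choose $w$ so that, in each of its elements, the initial monomial has larger weight than all the other monomials. Let $A$ be the image of the graded $R$-algebra map
$$P\longrightarrow (S/I)\otimes_KL,\qquad x_k\longmapsto t^{w_k}x_k .$$
Then $A$ is torsion-free over $R$, and $A\otimes_RL=(S/I)\otimes_KL$.

Let $g=x^u+\sum_v c_vx^v$ be an element of the Gröbner basis, with initial monomial $x^u$. Then $x^u+\sum_v c_vt^{w\cdot(u-v)}x^v\in P$ maps to $t^{w\cdot u}g=0$. So $A/tA$ is a quotient of $B$. Each $A_j$ is finitely generated and torsion-free over $R$, hence free, so
$$\dim_K(A/tA)_j=\operatorname{rank}_RA_j=\dim_K(S/I)_j=\dim_KB_j .$$
Thus $A/tA=B$. ∎

**Lemma 2** (Serre). *If $M$ is a finitely generated graded $P$-module, then each $H^i_{\mathfrak m}(M)_j$ is a finitely generated $R$-module.*

*Proof.* This holds for $M=P$. Indeed, $H^i_{\mathfrak m}(P)=0$ for $i\ne n$, and $H^n_{\mathfrak m}(P)$ is free over $R$ on the Laurent monomials with all exponents negative. In general, take a graded exact sequence $0\to M'\to E\to M\to0$ with $E$ free of finite rank. The exact sequence
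$$H^i_{\mathfrak m}(E)_j\to H^i_{\mathfrak m}(M)_j\to H^{i+1}_{\mathfrak m}(M')_j$$
gives the claim by descending induction on $i$, since $H^i_{\mathfrak m}=0$ for $i>n$. ∎

Since $J$ is a monomial ideal, $C^\bullet(B)$ and $H^i_{\mathfrak m}(B)$ are $\mathbb Z^n$-graded. For $a\in\mathbb Z^n$, write $a\le0$ if every $a_k\le0$.

**Lemma 3** (Hochster; cf. [BH, Section 5.3]). *If $J$ is square-free, then $H^i_{\mathfrak m}(B)_a=0$ unless $a\le0$.*

*Proof.* The space $(B_{x_F})_a$ has basis $x^a$ if
$$\{l:a_l<0\}\subseteq F\quad\text{and}\quad x_{F\cup\{l\,:\,a_l>0\}}\notin J,$$
and it is zero otherwise. These conditions depend only on the signs of the $a_l$. So if $a_k>0$, multiplication by $x_k^q$ is an isomorphism of complexes $C^\bullet(B)_a\to C^\bullet(B)_{a+qe_k}$ for every $q\ge0$. Hence every power of $x_k$ is injective on $H^i_{\mathfrak m}(B)_a$. Each class is killed by some power of $x_k$, so this space is zero. ∎

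## 3. Proof of the Theorem

The exact sequence $0\to A\xrightarrow{t}A\to B\to0$ gives, for each $j$, a long exact sequence
$$\cdots\xrightarrow{\delta^{i-1}} H^i_{\mathfrak m}(A)_j\xrightarrow{\ t\ }H^i_{\mathfrak m}(A)_j\longrightarrow H^i_{\mathfrak m}(B)_j\xrightarrow{\ \delta^i\ }H^{i+1}_{\mathfrak m}(A)_j\longrightarrow\cdots\tag{$*$}$$

**Lemma 4.** *If $a\le0$ and $\eta\in H^i_{\mathfrak m}(B)_a$, then $\delta^i(\eta)=0$.*

*Proof.* Let $N=\{k:a_k<0\}$ and $j=a_1+\dots+a_n$. Represent $\eta$ by a cocycle $(c_Fx^a)_{|F|=i}$, where $c_F\in K$ and $c_F=0$ unless $F\supseteq N$. Since $K\subseteq R$, the same formula defines a cochain $z\in C^i(A)_j$ lifting this cocycle. We have $(dz)_G=0$ if $G\not\supseteq N$, and
$$(dz)_G=\Big(\sum_{k\in G}\pm\, c_{G\setminus\{k\}}\Big)x^a\qquad\text{if }G\supseteq N.$$
The coefficient lies in the field $K$. Since $a\le0$, the monomial $x^a$ involves only the variables indexed by $N$, and these are invertible in $A_{x_G}$. Therefore *each $(dz)_G$ is zero or a unit of $A_{x_G}$*.

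Each $(dz)_G$ is also divisible by $t$, because $z$ is a cocycle modulo $t$. So whenever $(dz)_G\ne0$, the element $t$ is a unit of $A_{x_G}$. It follows that for every $q\ge1$ we can write
$$dz=t^qy_q\qquad\text{with } y_q\in C^{i+1}(A)_j .$$
As $t$ is a non-zero-divisor on $C^\bullet(A)$, each $y_q$ is a cocycle and $y_1=t^{q-1}y_q$. By the definition of the connecting map,
$$\delta^i(\eta)=[y_1]\in\bigcap_{q\ge1}t^{q-1}H^{i+1}_{\mathfrak m}(A)_j .$$
This intersection is zero, because $H^{i+1}_{\mathfrak m}(A)_j$ is finitely generated over the discrete valuation ring $R$ by Lemma 2. ∎

*Proof of the Theorem.* By Lemmas 3 and 4, all the maps $\delta^i$ vanish. So $(*)$ breaks into exact sequences
$$0\to H^i_{\mathfrak m}(A)_j\xrightarrow{\ t\ }H^i_{\mathfrak m}(A)_j\to H^i_{\mathfrak m}(B)_j\to0 .$$
The finitely generated $R$-module $H^i_{\mathfrak m}(A)_j$ is therefore free of rank $h^{ij}(S/J)$. Čech cohomology commutes with localization and with field extension, so Lemma 1 gives
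$$H^i_{\mathfrak m}(A)_j\otimes_RL\cong H^i_{\mathfrak m}(S/I)_j\otimes_KL .$$
Hence the same rank equals $h^{ij}(S/I)$. ∎

**Example.** The lift $z$ in Lemma 4 need not be a cocycle. Take $I=(x_1x_2-x_2^2)$, $J=(x_1x_2)$ and $A=P/(x_1x_2-tx_2^2)$. The cochain $z=(1,0)\in A_{x_1}\oplus A_{x_2}$ has $dz=\pm1\in A_{x_1x_2}$. This is non-zero, but it is divisible by every power of $t$, since $t=x_1/x_2$ in that ring.

## 4. Complements

### Other gradings

Let $S$ be $\mathbb Z^r$-graded with $\deg x_k\in\mathbb N^r\setminus\{0\}$, and let $I$ be homogeneous for this grading. Sections 2 and 3 apply unchanged with $j\in\mathbb Z^r$, taking $j=\deg x^a$ in Lemma 4. Indeed, each degree contains only finitely many monomials, and only finitely many Laurent monomials with all exponents negative. This gives the multigraded theorem [CV, Remark 2.5].

### Cohomologically full initial ideals

In [CV, Remark 2.6] it is noted that the Theorem also holds when $S/J$ is cohomologically full. By definition, this condition implies that $H^i_{\mathfrak m}(S/J')\to H^i_{\mathfrak m}(S/J)$ is surjective for every monomial ideal $J'\subseteq J$ with $\sqrt{J'}=\sqrt J$. Our argument covers this case too.

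Let $\eta\in H^i_{\mathfrak m}(B)_a$, with $a\in\mathbb Z^n$ arbitrary. Choose a positive integer $s>\max_k a_k$, and let $J'$ be generated by the $s$-th powers of the monomial generators of $J$. Represent $\eta$ by a cocycle $(c_Fx^a)$ of $C^\bullet(S/J')$, and define $z\in C^i(A)$ by the same formula.

If $(dz)_G\ne0$, its scalar coefficient is non-zero, so $x^a\in J'S_{x_G}$. By the choice of $s$, some monomial generator of $J$ then involves only variables indexed by $G$. Thus $B_{x_G}=0$, which means that $t$ is a unit of $A_{x_G}$. The rest of Section 3 is unchanged.

### Arbitrary initial ideals

Lemma 4 does not require $J$ to be square-free. It therefore also bounds the failure of the Theorem in general.

**Proposition 5.** *Let $I$ be any homogeneous ideal and let $J=\operatorname{in}_<(I)$. Put $\varepsilon^{ij}=h^{ij}(S/J)-h^{ij}(S/\sqrt J)$. Then*
$$0\le h^{ij}(S/J)-h^{ij}(S/I)\le \varepsilon^{i-1,j}+\varepsilon^{ij}\qquad\text{for all }i,j.$$

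The left inequality is the usual semicontinuity.

*Proof.* For $a\le0$, the space $(B_{x_F})_a$ is non-zero exactly when $F\supseteq\{k:a_k<0\}$ and $x_F\notin\sqrt J$. So $C^\bullet(S/J)_a\to C^\bullet(S/\sqrt J)_a$ is an isomorphism, a comparison due to Herzog, Takayama and Terai [HTT].

By Lemma 3 applied to $\sqrt J$, the components with $a\le0$ therefore span a subspace of codimension $\varepsilon^{ij}$ in $H^i_{\mathfrak m}(B)_j$. Lemma 4 then gives $\operatorname{rank}\delta^i\le\varepsilon^{ij}$.

The finitely generated $R$-module $M=H^i_{\mathfrak m}(A)_j$ has rank $h^{ij}(S/I)$, and $\dim_KM/tM=\operatorname{rank}_RM+\dim_K(0:_Mt)$. So $(*)$ yields
$$h^{ij}(S/J)=h^{ij}(S/I)+\operatorname{rank}\delta^{i-1}+\operatorname{rank}\delta^i ,$$
and both inequalities follow. ∎

For example, suppose the saturation of $J$ is square-free. Then $\sqrt J/J$ has finite length, so $\varepsilon^{ij}=0$ for $i\ge1$. Hence $h^{ij}(S/I)=h^{ij}(S/J)$ for all $i\ge2$, which recovers a theorem of Yu [Yu].
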